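\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Smax}{S_{\max}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{On the maximal number of consecutive sums in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

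\begin{abstract}
We prove that the largest number of distinct sums of consecutive terms in a permutation of $1,2,\dots,n$ is $(c+o(1))n^2$, where $c$ is the value of an explicit extremal problem for autocorrelations. The existence of such a constant was asked about by Konieczny, whose lower and upper bounds have the constants $0.286\dots$ and $0.446\dots$. We also show that $0.435 \leq c \leq 3/8+\pi/48 = 0.4404\dots$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $a=(a_i)_{i=1}^n \in \Sym([n])$ be a permutation of $[n]=\{1,2,\dots,n\}$. Its consecutive sums form the set
\[ S(a) = \left\{ \sum_{i=u}^{v-1} a_i \ : \ 1 \leq u < v \leq n+1 \right\}, \]
and our subject is the quantity
\[ \Smax(n) := \max_{a \in \Sym([n])} \abs{S(a)}. \]
Erd\H{o}s and Harzheim noticed that the identity has only $o(n^2)$ consecutive sums, and Erd\H{o}s \cite{Erdos} asked whether $\Smax(n) = o(n^2)$. This is false: a construction of Hegyv\'ari \cite{Hegyvari} implies that $\Smax(n) \geq (1/18+o(1))n^2$. Konieczny \cite{Konieczny} showed that almost all permutations have $((1+e^{-2})/4+o(1))n^2$ consecutive sums, and that
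\begin{equation}\label{eq:old}
\left(\frac32-\frac{2}{\sqrt e}+o(1)\right) n^2 \leq \Smax(n) \leq \left(\frac14+\frac{\pi}{16}+o(1)\right)n^2.
\end{equation}
The constants in \eqref{eq:old} are $0.286\dots$ and $0.446\dots$, and we know of no later improvement of either. Related problems for increasing sequences are studied by Beker \cite{Beker} and by Hegyv\'ari, Pach and Tang \cite{HPT}. The following is \cite[Question 2]{Konieczny}.

\begin{question}\label{q:main}
Does $\Smax(n)/n^2$ converge as $n \to \infty$, and what is the limit?
\end{question}

\subsection{} We show that the limit exists and identify it with the solution of a continuous problem. Let $\cH$ be the family of probability densities $h$ on $\RR$ which vanish outside $[0,1]$ and satisfy
\begin{equation}\label{eq:H}
\int_E h(z)\,dz \leq \sqrt{\abs{E}} \quad \text{for all measurable } E \subset [0,1].
\end{equation}
One should think of $h$ as the distribution of the rescaled partial sums of a permutation. Condition \eqref{eq:H} records the fact that $k$ distinct positive integers add up to at least $k^2/2$. For any probability density $h$, put
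\[
R_h(s) := \int_{\RR} h(z)h(z+s)\,dz, \qquad \Phi(h) := \int_0^\infty \min\left(\frac12, R_h(s)\right) ds.
\]
The two terms in the minimum correspond to the number of integers in a given range and to the number of intervals whose sums fall in that range.

\begin{theorem}\label{thm:A}
The functional $\Phi$ attains its maximum on $\cH$, and
\[ \Smax(n) = (c+o(1))n^2, \qquad \text{where } c := \max_{h \in \cH} \Phi(h). \]
\end{theorem}

We have not found a closed form for $c$. However, the next estimate improves both sides of \eqref{eq:old}.

\begin{theorem}\label{thm:B}
The constant in Theorem \ref{thm:A} satisfies
\[ 0.435 = \frac{87}{200} \leq c \leq \frac38+\frac{\pi}{48} = 0.4404\dots. \]
\end{theorem}

Moreover, $c$ can in principle be computed to any precision. For $K \geq 2$, let $\cH_K$ be the polytope of probability vectors $(\mu_i)_{i=0}^{K-1}$ with $\sum_{i \in I} \mu_i \leq \sqrt{\abs{I}/K}$ for every set of indices $I$, and let
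\begin{equation}\label{eq:cK}
c_K := \max_{\mu \in \cH_K} \sum_{t=1}^{K-1} \min\left( \frac{1}{2K}, \sum_{i=0}^{K-1-t} \mu_i \mu_{i+t} \right).
\end{equation}
The proof of Theorem \ref{thm:A} gives
\begin{equation}\label{eq:rate}
c_K \leq c \leq c_K + O(K^{-1/3}).
\end{equation}

\subsection{} The substance of Theorem \ref{thm:A} is the lower bound, which occupies Sections \ref{sec:low} and \ref{sec:sep}. It requires a permutation whose consecutive sums are almost all distinct where $R_h<1/2$, and cover almost all integers where $R_h>1/2$. We first solve an easier problem, in which each entry may be used, and each sum may be counted, up to $q$ times for a large $q$. We then add new digits which separate the $q$ copies. The matching upper bound is proved in Section \ref{sec:up}, and Theorem \ref{thm:B} in Section \ref{sec:const}.

The principle that additive problems with large multiplicity are governed by continuous ones appears in the work of Cilleruelo, Ruzsa and Vinuesa \cite{CRV} and of Kravitz \cite{Kravitz}. Here the multiplicity has to be brought down to $1$, while the gaps stay under control. For this we use sets with many more differences than sums (cf.\ Ruzsa \cite{Ruzsa}) to produce induced matchings, in the spirit of \cite{RS,AMS}, and then assign a family of parallel hyperplanes to each matching. Subspaces and hyperplanes over finite fields also appear, in a related role, in the recent preprint \cite{DB} on difference bases. The use of perfect difference sets in Section \ref{sec:low} and of a cosine test function in Section \ref{sec:const} goes back to R\'edei and R\'enyi \cite{RR} and Leech \cite{Leech}. Our upper bound develops the idea, used in \cite{Konieczny} and \cite{Beker}, of counting small sums by their values and large sums by their endpoints.

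\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$ and $\ZZ_m = \ZZ/m\ZZ$. The symbol $\abs{E}$ stands for cardinality or Lebesgue measure, according to context. If $N$ is an integer and $[0,N)$ is the range of an integer variable, it means $\{0,\dots,N-1\}$. For a finite set $B \subset \ZZ$, the \emph{gaps} of $B$ are the differences of its consecutive elements, and $D(B)$ is the set of gaps. The \emph{difference} of a pair $(\a,\b)$ is $\a-\b$. Constants implicit in $O(\cdot)$ are absolute.

\section{Lower bound}\label{sec:low}

\subsection{} The aim of this section is the following bound.

\begin{proposition}\label{prop:low}
For each $K \geq 2$ we have $\liminf_{n \to \infty} \Smax(n)/n^2 \geq c_K$.
\end{proposition}

If $B$ is the set of partial sums of $a$, including $0$, then $S(a) = (B-B) \cap \NN$. Any sequence of distinct elements of $[n]$ is an initial segment of a permutation of $[n]$. Hence $\Smax$ is non-decreasing, and $\Smax(n) \geq \abs{(B-B)\cap \NN}$ whenever the gaps of $B$ are distinct and at most $n$. It will be enough to meet this requirement approximately. Call a finite set $B \subset \ZZ$ \emph{$(n,\e)$-admissible} if
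\[ \abs{B} \leq (1+\e)n, \qquad \max B - \min B \leq n^2/2, \qquad \abs{D(B) \cap [n]} \geq (1-\e)n. \]

\begin{lemma}\label{lem:repair}
Let $0<\delta<1$. If $\e$ is small enough and $n$ is large enough in terms of $\delta$, then each $(n,\e)$-admissible set $B$ satisfies
\[ \Smax(\floor{(1+\delta)n}) \geq \abs{(B-B) \cap \NN} - \delta n^2. \]
\end{lemma}
\begin{proof}
Call the intervals between consecutive elements of $B$ \emph{steps}. For each element of $D(B) \cap [n]$ mark one step of that length. There are at most $2\e n$ unmarked steps, and their total length is at most $n^2/2-(1-\e)^2n^2/2 \leq \e n^2$.

Put $L = 40/\delta$. Going from left to right, we form non-overlapping runs of steps. A run starts with the first unmarked step not yet used, and ends as soon as its length is at least $Ln$ or it reaches $\max B$. The marked steps in one run have total length at most $(L+1)n$, so all runs together have length $O(\e L n^2)$. Since marked steps have distinct lengths, the runs contain $O(\sqrt{\e L}\, n)$ steps. Delete from $B$ the interior points of all runs, and delete $\max B$ as well if the last run is shorter than $Ln$. This destroys $O(\sqrt{\e L}\, n^2)$ differences, which is at most $\delta n^2$ for small $\e$.

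The remaining gaps are distinct elements of $[n]$, apart from some long gaps $\ell \geq Ln$. Split each long gap into $k = \floor{\ell/((2+\delta)n)} \geq 12/\delta$ integer parts, as equal as possible. Each part $s$ lies between $(2+\delta/2)n$ and $(2+3\delta/2)n$, so there are at least $\delta n/4-1$ disjoint pairs of distinct integers in $(n,(1+\delta)n]$ with sum $s$. There are only $O(\e L n)$ parts in total. For small $\e$ we can therefore split each part in two, greedily, without using any integer twice. The resulting set has distinct gaps, all at most $(1+\delta)n$.
\end{proof}

\begin{proposition}\label{prop:adm}
Let $K \geq 2$ and let $\e>0$ be sufficiently small. There are $C,d \in \NN$ such that for each sufficiently large integer $p$, with $n = Cp^d$, there is an $(n,O(\e))$-admissible set $B$ with $\abs{(B-B)\cap \NN} \geq (c_K-O(\e))n^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:low} assuming Proposition \ref{prop:adm}]
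The ratio of consecutive numbers of the form $Cp^d$ tends to $1$. By Lemma \ref{lem:repair} and monotonicity,
\[ \liminf_{n\to\infty} \frac{\Smax(n)}{n^2} \geq \frac{c_K-O(\e)-\delta}{(1+\delta)^2} \]
whenever $\e$ is small in terms of $\delta$. Let $\e \to 0$ and then $\delta \to 0$.
\end{proof}

\subsection{}\label{ssec:setup} We next state the result which removes multiplicities. Let $r-1$ be a prime and put $m = r^2-r+1$. By Singer's theorem \cite{Singer}, there is a set $X \subset \ZZ_m$ of size $r$ such that each non-zero element of $\ZZ_m$ is the difference of exactly one pair in $X^2$. Let $q>m$ be a prime, let $Q \in \NN$, and consider a finite set
\[ A \subset \ZZ \times \ZZ_Q \times X \subset \Gamma := \ZZ \times \ZZ_Q \times \ZZ_m. \]
For $\a = (i,j,x) \in A$ we call $i$ the \emph{row}, $j \in [0,Q)$ the \emph{position} and $x$ the \emph{type} of $\a$. A set $E \subset A^2$ is \emph{$q$-thin} if the two entries of each pair in $E$ have different types, $E$ never contains both $(\a,\b)$ and $(\b,\a)$, and each element of $\Gamma$ is the difference of at most $q$ pairs in $E$.

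\begin{proposition}\label{prop:lift}
With notation as above, let $E_0,E_1 \subset A^2$ be non-empty sets whose union is $q$-thin. There are $N_0,d \in \NN$ with the following property. For each sufficiently large integer $p$, with $N = N_0p^d$ and $M = qmN$, there are maps $\phi_\a \colon [0,N) \to [0,M)$ such that the integers
\begin{equation}\label{eq:b}
b(\a,u) := \big((iN+u)Q+j\big)M+\phi_\a(u) \qquad (\a = (i,j,x) \in A,\ u \in [0,N))
\end{equation}
satisfy
\begin{align}
\abs{\{ b(\a,u)-b(\b,u) : (\a,\b) \in E_0,\ u \in [0,N) \}} &\geq (1-5/q)\abs{E_0}N, \label{eq:E0}\\
\abs{\{ b(\a,u)-b(\b,u') : (\a,\b) \in E_1,\ u,u' \in [0,N) \}} &\geq (1-5/q)\abs{E_1}N^2. \label{eq:E1}
\end{align}
\end{proposition}

The proof is given in Section \ref{sec:sep}. Formula \eqref{eq:b} writes out each row $N$ times, dilated by $M$ and perturbed. We will use \eqref{eq:E0} to count gaps and \eqref{eq:E1} to count differences.

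\subsection{} To construct $A$, we have to share out the possible gaps among $K$ rows of equal length, with row $i$ receiving the proportion $\mu_i$ of them. The inequalities defining $\cH_K$ are what makes this possible.

\begin{lemma}\label{lem:weights}
Let $\mu \in \cH_K$ and $G \in \NN$. There are weights $\nu_i(g) \geq 0$, for $0 \leq i<K$ and $g \in [G]$, such that
\[ \sum_i \nu_i(g) = \frac1G, \qquad \sum_g \nu_i(g) = \mu_i, \qquad \sum_g g\,\nu_i(g) \leq \frac{G}{2K}+1. \]
\end{lemma}
\begin{proof}
This is a standard majorisation argument. For each ordering of the $K$ indices, cut $[0,1]$ into intervals $J_i$ of lengths $\mu_i$, placed in that order, and let $v \in \RR^K$ have the coordinates $v_i = \int_{J_i} y\,dy - 1/(2K)$. If $I$ is an initial segment of the ordering then
\[ \sum_{i \in I} v_i = \frac12 \Big( \sum_{i \in I} \mu_i \Big)^2 - \frac{\abs{I}}{2K} \leq 0, \]
with equality when $\abs{I}=K$. Given $\lambda \in \RR^K$, order the indices by decreasing $\lambda_i$. Summation by parts shows that the corresponding vector has $\sum_i \lambda_i v_i \leq 0$. Thus no hyperplane strictly separates $0$ from these $K!$ vectors, and $0$ is a convex combination of them. The same combination of the indicator functions of the intervals $J_i$ gives functions $\chi_i \geq 0$ on $[0,1]$ with $\sum_i \chi_i = 1$, $\int \chi_i = \mu_i$ and $\int y\chi_i(y)\,dy = 1/(2K)$. Take $\nu_i(g) = \int_{(g-1)/G}^{g/G} \chi_i$.
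\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm} assuming Proposition \ref{prop:lift}]
Let $\mu$ attain the maximum in \eqref{eq:cK}, and note that $\mu_i \geq 1-\sqrt{1-1/K}>0$ for all $i$. Choose $r \geq 1/\e$, $m$ and $X$ as in subsection \ref{ssec:setup}, a multiple $G \geq K/\e$ of $2K$, and weights as in Lemma \ref{lem:weights}. Let $T$ be large in terms of all these choices, and let $q$ be a prime which is large in terms of $T$. Put
\[ Q := \frac{qmG^2}{2K}, \qquad n_0 := qmG. \]

\textbf{Step 1.} \textit{The set $A$.}

Let $x_0,x_1,\dots,x_{m-1}=x_0$ be an Euler circuit in the complete directed graph on $X$, which has $r(r-1)=m-1$ edges. A \emph{$g$-block} is the interval $[0,(m-1)g)$ with points at $0,g,\dots,(m-2)g$, of types $x_0,\dots,x_{m-2}$. It has $r-1$ points of each type. If another block follows it directly, then for each $y \in \ZZ_m \setminus \{0\}$ exactly one of its points has a successor differing from it by $g$ in position and by $y$ in type.

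For each $0 \leq i<K$, concatenate $\floor{T\nu_i(g)}$ copies of the $g$-block for all $g \in [G]$. The pattern so obtained has length at most
\[ P := (m-1)T\left(\frac{G}{2K}+1\right) = (1+O(\e))\frac{mTG}{2K}. \]
As $T$ is large, there are distinct primes $P_0,\dots,P_{K-1} \in [P,(1+\e)P]$. Row $i$ of $A$ is obtained by repeating the $i$-th pattern with period $P_i$ and keeping the points with positions in $[0,Q)$. In the $i$-th periodic set, the points of any given type have density
\[ \rho_i = \frac{(r-1)(T\mu_i+O(G))}{P_i} = (1+O(\e)) \frac{2K\mu_i}{rG}. \]
In particular, $\abs{A} = (1+O(\e))2KQ/G = (1+O(\e))n_0$.

\textbf{Step 2.} \textit{The sets $E_0$ and $E_1$.}

Let $g \in [G]$ and $y \neq 0$. The number of pairs $(\a,\b)$ with difference $(0,g,y)$, in which $\a$ is the successor of $\b$ in its row, is at least
\[ \sum_i \floor{\frac{Q}{P_i}} \max\big(0,\floor{T\nu_i(g)}-1\big) \geq \left(\frac{Q}{(1+\e)P}-1\right)\left(\frac TG-2K\right) \geq (1-O(\e))q. \]
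For each $g$ and $y$, place $q$ of these pairs in $E_0$, or all of them if there are fewer. Then $\abs{E_0} \geq (1-O(\e))n_0$.

Next, let $1 \leq t<K$, $j \in \ZZ_Q$ and $y \neq 0$, and count the pairs $(\a,\b) \in A^2$ with difference $(t,j,y)$ and with $\b$ in row $i$. Both types are determined by $y$. The position of $\b$ ranges over at most two intervals, on each of which the position of $\a$ exceeds it by a fixed integer. Since $P_i$ and $P_{i+t}$ are coprime, the Chinese remainder theorem shows that the count is $Q\rho_i\rho_{i+t}$, up to an error bounded independently of $q$. Thus $(t,j,y)$ is the difference of
\[ (1+O(\e))\, Q \sum_i \rho_i\rho_{i+t} = (1+O(\e))\, 2Kq \sum_i \mu_i\mu_{i+t} \]
pairs in all. Place $q$ of them in $E_1$, or all of them if there are fewer. By \eqref{eq:cK},
\[ \abs{E_1} \geq (1-O(\e))\, Q(m-1) \cdot 2Kq\, c_K = (1-O(\e))\, c_K n_0^2. \]
By construction, $E_0 \cup E_1$ is $q$-thin.

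\textbf{Step 3.} \textit{The set $B$.}

Apply Proposition \ref{prop:lift}, let $B$ consist of all the integers $b(\a,u)$, and put
\[ n := (G+1)M = (1+1/G)n_0N. \]
This is of the form $Cp^d$. We have $\abs{B} \leq \abs{A}N \leq (1+O(\e))n$, and $B$ lies in an interval of length $KNQM = (n_0N)^2/2 \leq n^2/2$. The elements of $B$ are ordered lexicographically by $(i,u,j)$. So for $(\a,\b) \in E_0$ the number $b(\a,u)-b(\b,u)$ is a gap of $B$, and it is less than $(G+1)M$. By \eqref{eq:E0}, $\abs{D(B) \cap [n]} \geq (1-O(\e))n$. Finally, the differences in \eqref{eq:E1} are positive, whence $\abs{(B-B)\cap\NN} \geq (c_K-O(\e))n^2$.
\end{proof}

\section{Separating differences}\label{sec:sep}

\subsection{} We now prove Proposition \ref{prop:lift}, keeping the notation of subsection \ref{ssec:setup} and writing $E = E_0 \cup E_1$. We deduce it from a version in which the new digits belong to a finite group of our choice.

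\begin{proposition}\label{prop:group}
There are a finite abelian group $U$ and maps $f_\a \colon U \to U \times \ZZ_q$, for $\a \in A$, such that the points $\pi(\a,u) := (\a,u,f_\a(u)) \in \Gamma \times U \times U \times \ZZ_q$ satisfy
\begin{align*}
\abs{\{ \pi(\a,u)-\pi(\b,u) : (\a,\b) \in E_0,\ u \in U \}} &\geq (1-4/q)\abs{E_0}\abs{U}, \\
\abs{\{ \pi(\a,u)-\pi(\b,u') : (\a,\b) \in E_1,\ u,u' \in U \}} &\geq (1-4/q)\abs{E_1}\abs{U}^2.
\end{align*}
\end{proposition}

The obstacle in passing from $U$ to the integers is carrying. We will absorb the carries in additional digits, with the help of algebraic integers whose differences are units (the exceptional sequences of Lenstra \cite{Lenstra}).

\begin{lemma}\label{lem:units}
There is $d_0 \in \NN$ such that for each multiple $d$ of $d_0$ there are matrices $\Theta_x \in \mathrm{GL}_d(\ZZ)$, $x \in X$, with $\Theta_x-\Theta_{y} \in \mathrm{GL}_d(\ZZ)$ whenever $x \neq y$.
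\end{lemma}
\begin{proof}
Let $\omega_0 = 0$, and for $1 \leq j \leq r$ let $\omega_j \in \mathbb{C}$ satisfy $\prod_{i<j}(\omega_j-\omega_i) = 1$. These are algebraic integers, so the ring $\ZZ[\omega_1,\dots,\omega_r]$ is a free abelian group of some finite rank $d_0$. Each $\omega_j-\omega_i$ with $i<j$ is a unit of this ring. For $d=d_0$ take the matrices of multiplication by $\omega_1,\dots,\omega_r$, and in general take direct sums.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift} assuming Proposition \ref{prop:group}]
Write $U$ as a product of $d-1$ cyclic groups, adding trivial factors so that $d_0 \mid d$. Identifying $\ZZ_q \times \ZZ_m$ with $\ZZ_{qm}$, we regard $\xi = \pi(\a,u)$ as a point $(\xi_0,\dots,\xi_{2d})$ of
\[ \ZZ \times U \times \ZZ_Q \times U \times \ZZ_{qm} = \ZZ \times \ZZ_{l_1} \times \dots \times \ZZ_{l_{2d}}. \]
Here $\xi_0$ is the row of $\a$, $(\xi_1,\dots,\xi_{d-1}) = u$, and $\xi_d$ is the position of $\a$. We represent $\xi_s$ by an integer in $[0,l_s)$ for $s \geq 1$.

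For $x \in X$ and $v \in [0,p)^d$, let $\tau_x(v) \in [0,p)^{2d}$ be the reduction of $(v,\Theta_x v)$ modulo $p$. If $\a$ has type $x$ and $\tau_x(v) = (t_1,\dots,t_{2d})$, let $\langle \xi,v \rangle$ be the integer with the mixed-base expansion
\[ \xi_0,\ t_1,\ \xi_1,\ t_2,\ \xi_2,\ \dots,\ t_{2d},\ \xi_{2d}. \]
The most significant digit comes first, each $t_s$ has base $p$, and $\xi_s$ has base $l_s$ for $s \geq 1$. Put $N_0 = \abs{U}$. The digits between $\xi_0$ and $\xi_d$ identify the pair $(u,v)$ with an element of $[0,N)$, and those after $\xi_d$ form an element of $[0,M)$. So these integers have the form \eqref{eq:b}.

Let $C_0$ be a large constant depending only on the matrices $\Theta_x$. Call $v$ \emph{interior} if for each $x \in X$ all coordinates of $\tau_x(v)$ lie in $[C_0,p-C_0)$. For uniformly chosen $v$ each of these coordinates is uniformly distributed, so the proportion of interior $v$ tends to $1$ as $p \to \infty$.

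For each difference counted in one of the two estimates of Proposition \ref{prop:group}, select one pair $(\xi,\eta)$, of the kind considered there, which produces it. We claim that the integers $\langle \xi,v\rangle - \langle \eta,w \rangle$, with $(\xi,\eta)$ selected and $v,w$ interior, are all distinct. For large $p$ this gives \eqref{eq:E0}, on restricting to $v=w$, and also \eqref{eq:E1}.

Suppose that two of these integers agree, so that
\[ \langle \xi,v\rangle + \langle \eta',w'\rangle = \langle \xi',v'\rangle + \langle \eta,w\rangle. \]
Reducing modulo $m$ and using the defining property of $X$, we see that $\xi,\xi'$ have a common type $x$ and $\eta,\eta'$ have a common type $y \neq x$. Define integer vectors
\[ \Delta = (\xi-\eta)-(\xi'-\eta'), \qquad \sigma = \big(\tau_x(v)-\tau_x(v')\big)-\big(\tau_y(w)-\tau_y(w')\big). \]
Perform both additions digit by digit. Let $e_s$ be the carry into the place of $t_s$ on the left-hand side minus that on the right-hand side, and define $e_s'$ likewise for the carries out of this place. Put $e'_{2d+1}=0$. All these numbers lie in $\{0,\pm1\}$, and comparing digits gives
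\begin{equation}\label{eq:carry}
\sigma_s+e_s = pe_s', \qquad \Delta_s+e'_{s+1} = l_se_s \quad (1 \leq s \leq 2d), \qquad \Delta_0+e_1' = 0.
\end{equation}

By Lemma \ref{lem:units}, the map $\Lambda(z,z') = (z,\Theta_x z)-(z',\Theta_y z')$ is an automorphism of $\ZZ^{2d}$. Write $e = \Lambda(z,z')$. We choose $C_0$ so that, for every possible $e$, $x$ and $y$, it bounds all coordinates of $(z,\Theta_xz)$ and $(z',\Theta_yz')$ in absolute value. Modulo $p$, the first equation in \eqref{eq:carry} reads $\Lambda(v-v'+z,w-w'+z') \equiv 0$. Hence $v' \equiv v+z$ and $w' \equiv w+z'$. Since $v$ and $w$ are interior, we obtain the exact equalities
\[ \tau_x(v') = \tau_x(v)+(z,\Theta_xz), \qquad \tau_y(w') = \tau_y(w)+(z',\Theta_yz'). \]
Thus $\sigma+e = 0$, and all $e_s'$ vanish. Now \eqref{eq:carry} says that $\xi-\eta = \xi'-\eta'$ in the group. Only one pair with this difference was selected, so $(\xi,\eta) = (\xi',\eta')$ and $\Delta = 0$. Then $e = 0$ by \eqref{eq:carry}, whence $z=z'=0$, $v=v'$ and $w=w'$.
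\end{proof}

\subsection{} It remains to prove Proposition \ref{prop:group}. The first stage does not reduce multiplicities. Its purpose is to turn the pairs with a common difference into an induced matching.

Choose an integer $k \geq 1$, and then an odd prime $\ell$, so that
\[ \abs{A}(2/3)^k + k/\ell \leq 1/(2q). \]
In the group $H = \FF_\ell^k \times \FF_\ell^k$ consider the product of parabolas $\Psi = \{(z,z^2) : z \in \FF_\ell^k\}$, where squares are taken coordinatewise. We need two properties of $\Psi$. Firstly, if $z$ and $z'$ differ in every coordinate, then they are determined by $(z-z',z^2-z'^2)$. Secondly, the two summands in $\Psi+\Psi$ can be interchanged in each coordinate separately, so
\begin{equation}\label{eq:sums}
\abs{\Psi+\Psi} \leq \big(\ell(\ell+1)/2\big)^k \leq (2/3)^k\abs{H}.
\end{equation}

Choose $\zeta_\a \in H$, for $\a \in A$, independently and uniformly at random, and put
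\[ \widetilde A := \bigcup_{\a \in A} \{\a\} \times (\zeta_\a+\Psi) \subset \Gamma \times H. \]
We say that $(\a,\zeta_\a+(z,z^2))$ lies \emph{over} $\a$ and has \emph{parameter} $z$. Its type is that of $\a$. For each $u \in \FF_\ell^k$ there is exactly one point over $\a$ whose $H$-component has first half $u$, and we denote it by $\xi(\a,u)$. A pair $(\xi,\eta)$ lying over $(\a,\b) \in E$ is \emph{good} if
\begin{enumerate}
\item[(G1)] the parameters of $\xi$ and $\eta$ differ in every coordinate;
\item[(G2)] whenever $\xi+\eta = \xi'+\eta'$ with $\xi',\eta' \in \widetilde A$, one of $\xi',\eta'$ lies over $\a$ and the other over $\b$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Let $(\a,\b) \in E$ and $u,u' \in \FF_\ell^k$, possibly equal. Then the pair $(\xi(\a,u),\xi(\b,u'))$ is good with probability at least $1-1/(2q)$.
\end{lemma}
\begin{proof}
The two parameters are independent and uniform, so (G1) fails with probability at most $k/\ell$. There are at most $\abs{A}$ pairs $(\a',\b') \in A^2$ with $\a'+\b' = \a+\b$ and $\{\a',\b'\} \neq \{\a,\b\}$. Each of them is disjoint from $\{\a,\b\}$. Hence $\zeta_{\a'}+\zeta_{\b'}$ is independent of $(\zeta_\a,\zeta_\b)$, and it is uniform on $H$ (also when $\a'=\b'$, as $\ell$ is odd). By \eqref{eq:sums}, points over $\a'$ and $\b'$ violate (G2) with probability at most $(2/3)^k$. The union bound finishes the proof.
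\end{proof}

Let $\cT = \{\a-\b : (\a,\b) \in E\} \times H$. For $t \in \cT$, let $\cM_t$ be the set of good pairs with difference $t$.

\begin{lemma}\label{lem:induced}
Each $\cM_t$ consists of at most $q$ pairs, and these are disjoint. If $(\xi,\eta)$ is good and both $\xi$ and $\eta$ occur in pairs from $\cM_t$, then $(\xi,\eta) \in \cM_t$.
\end{lemma}
\begin{proof}
By (G1), at most one member of $\cM_t$ lies over any given pair in $E$. Since $E$ is $q$-thin, $\abs{\cM_t} \leq q$. By the defining property of $X$, all first entries in $\cM_t$ have one type and all second entries have another. As either entry of a pair determines the other, the pairs are disjoint.

Let $(\xi,\eta)$ be a good pair over $(\a,\b)$, and suppose that $\cM_t$ matches $\xi$ with $\eta'$ and $\eta$ with $\xi'$. Since $\xi$ and $\eta$ have different types, one of them is a first entry and the other is a second entry. So $\cM_t$ contains either both $(\xi,\eta')$ and $(\xi',\eta)$, or both $(\eta',\xi)$ and $(\eta,\xi')$. In each case $\xi+\eta = \xi'+\eta'$, and $\xi'$ has the same type as $\xi$. By (G2), $\xi'$ lies over $\a$ and $\eta'$ lies over $\b$. This excludes the second case, because $(\b,\a) \notin E$. In the first case both pairs lie over $(\a,\b)$, so they coincide, and they equal $(\xi,\eta)$.
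\end{proof}

\subsection{} In the second stage each matching receives a coordinate of its own, which tells its pairs apart. Lemma \ref{lem:induced} guarantees that no coordinate is wasted.

\begin{proof}[Proof of Proposition \ref{prop:group}]
Put $k' = \abs{\cT}-1$. Given the points $\zeta_\a$, label the pairs in each $\cM_t$ with distinct elements of $\FF_q$. For $\xi \in \widetilde A$ and $t \in \cT$, define $\lambda_{\xi,t} \colon \FF_q^{k'} \to \FF_q$ as follows. If $\xi$ is the first entry of a pair in $\cM_t$, then $\lambda_{\xi,t}$ is constant and equal to the label of that pair. If $\xi$ is the second entry of such a pair, then $\lambda_{\xi,t} = 0$. Otherwise, $\lambda_{\xi,t}$ is a uniformly random linear form, independent of all other choices. Let $\lambda_\xi = (\lambda_{\xi,t})_{t \in \cT}$.

Consider a pair $(\xi,\eta) \in \cM_t$. By Lemma \ref{lem:induced}, for each $t' \neq t$ at least one of $\lambda_{\xi,t'}$ and $\lambda_{\eta,t'}$ is random. So the linear parts of the $k'$ maps $\lambda_{\xi,t'}-\lambda_{\eta,t'}$, $t' \neq t$, are independent uniformly random forms on $\FF_q^{k'}$. Call the pair \emph{very good} if they are linearly independent. This fails with probability at most $\sum_{s \geq 1} q^{-s} \leq 3/(2q)$.

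If $(\xi,\eta)$ ranges over very good pairs and $v,v'$ range over $\FF_q^{k'}$, then the triples
\begin{equation}\label{eq:triple}
\big(\xi-\eta,\ v-v',\ \lambda_\xi(v)-\lambda_\eta(v')\big)
\end{equation}
are all distinct. Indeed, the first entry is $t$. The $t$-th coordinate of the last entry is the label, and this identifies $(\xi,\eta)$. Once $v-v'$ is known, the other $k'$ coordinates form a non-singular system of linear equations for $v$.

By Lemma \ref{lem:good}, each pair $(\xi(\a,u),\xi(\b,u'))$ with $(\a,\b) \in E$ is very good with probability at least $1-2/q$. Consider the proportion of failures among the pairs with $(\a,\b) \in E_0$ and $u=u'$, and the proportion among all pairs with $(\a,\b) \in E_1$. The sum of the two proportions has expectation at most $4/q$, so for some outcome both are at most $4/q$. Fix such an outcome.

Take $U = \FF_\ell^k \times \FF_q^{k'}$, and note that $\FF_\ell^k \times \FF_q^{\cT} \cong U \times \ZZ_q$. Writing $\xi = \xi(\a,u) = (\a,u,w)$, put $f_\a(u,v) = (w,\lambda_\xi(v))$. Up to the order of coordinates, the triples \eqref{eq:triple} are differences of the points $\pi(\a,(u,v))$, and both estimates follow.
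\end{proof}

\section{Upper bound}\label{sec:up}

\subsection{} In the opposite direction, it suffices to pass to a limit.

\begin{proposition}\label{prop:up}
There is $h_* \in \cH$ with $\limsup_{n \to \infty} \Smax(n)/n^2 \leq \Phi(h_*)$.
\end{proposition}
\begin{proof}
For each $n$ take a permutation with $\Smax(n)$ consecutive sums. Divide its $n+1$ partial sums by $\binom{n+1}{2}$, and let $\gamma_n$ be the uniform probability measure on the resulting points. Restrict to a subsequence along which $\Smax(n)/n^2$ tends to its upper limit and $\gamma_n$ converges weakly to a measure $\gamma$ on $[0,1]$.

Let $E$ be a union of $J$ disjoint open intervals, containing $k \geq J$ of the points. At least $k-J$ of the intervals between consecutive points lie inside $E$. They correspond to distinct entries of the permutation, so $(k-J)^2/2 \leq \abs{E}\binom{n+1}{2}$. It follows that $\gamma(E) \leq \liminf \gamma_n(E) \leq \sqrt{\abs{E}}$. This inequality extends to all open sets and then, by outer regularity, to all Borel sets. Hence $\gamma$ has a density $h_* \in \cH$.

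Now let $E \subset (0,1]$ be any finite union of intervals. We bound the number of rescaled sums in $E$ by the number of possible values, and the number of the others by the number of pairs of endpoints. The difference of two independent samples from $\gamma_n$ converges in distribution to a variable with density $R_{h_*}$. Therefore, along the subsequence,
\[ \frac{\Smax(n)}{n^2} \leq \frac{\abs{E}}{2} + \int_{(0,1] \setminus E} R_{h_*}(s)\,ds + o(1). \]
Let $E$ approximate $\{ s \in (0,1] : R_{h_*}(s)>1/2 \}$ in measure.
\end{proof}

\subsection{} The last ingredient compares the continuous problem with \eqref{eq:cK}.

\begin{lemma}\label{lem:discrete}
For all $h \in \cH$ and $K \geq 2$ we have $\Phi(h) \leq c_K+O(K^{-1/3})$.
\end{lemma}
\begin{proof}
For any probability density $f$ the function $R_f$ is even, so $\Phi(f) = \frac12\int_\RR \min(\frac12,R_f)$. In particular, $\abs{\Phi(f)-\Phi(g)} \leq \frac12\norm{R_f-R_g}_1 \leq \norm{f-g}_1$.

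Let $\sigma = K^{-2/3}$, let $\kappa$ be the uniform density on $[0,\sigma]$, and put $h_1 = h * \kappa$. Since $R_{h_1} = R_h * R_\kappa$, Jensen's inequality gives $\Phi(h_1) \geq \Phi(h)$. Put $h_2(z) = h_1(z)+h_1(z+1)$ on $[0,1]$, and $h_2=0$ elsewhere. This is an average of cyclic shifts of $h$, so $h_2 \in \cH$. By \eqref{eq:H}, $\norm{h_1-h_2}_1 \leq 2\sqrt\sigma$. The functions $h_1$ and $h_2$ have total variation $O(1/\sigma)$.

Let $\mu_i$ be the integral of $h_2$ over $[i/K,(i+1)/K)$, so that $\mu \in \cH_K$, and let $h_3$ equal $K\mu_i$ on this interval. The bound on the variation gives $\norm{h_3(\cdot+y)-h_2}_1 = O(1/(\sigma K))$ for $\abs{y} \leq 1/K$. Hence the function
\[ \rho(s) := \int_0^1 h_2(z)\, h_3\big(\floor{Kz}/K+s\big)\,dz \]
satisfies $\norm{\rho-R_{h_2}}_1 = O(1/(\sigma K))$. On $[t/K,(t+1)/K)$ it equals $K\sum_i \mu_i\mu_{i+t}$, so $\int_0^\infty \min(\frac12,\rho) \leq c_K+1/(2K)$. Altogether, $\Phi(h) \leq c_K+O(\sqrt\sigma+1/(\sigma K))$.
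\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and of \eqref{eq:rate}]
By Propositions \ref{prop:low} and \ref{prop:up} and Lemma \ref{lem:discrete},
\[ c_K \leq \liminf_{n\to\infty} \frac{\Smax(n)}{n^2} \leq \limsup_{n\to\infty} \frac{\Smax(n)}{n^2} \leq \Phi(h_*) \leq \sup_{\cH} \Phi \leq c_K+O(K^{-1/3}) \]
for every $K \geq 2$. So the four middle terms are equal.
\end{proof}

\section{Size of the constant}\label{sec:const}

\subsection{} For the lower bound in Theorem \ref{thm:B} we need one good density. The ``tent map'' permutation of \cite[Section 5]{Konieczny} corresponds to $h_0(z) = (8\min(z,1-z))^{-1/2}$. Among sets $E$ of a given measure, the integral of $h_0$ is largest on the union of two equal intervals at the ends of $[0,1]$, where it equals $\sqrt{\abs{E}}$. So $h_0 \in \cH$. We flatten its middle part.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:B}]
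Let $z_0 = 9/50$. Put $h = h_0$ on the two ends $[0,z_0]$ and $[1-z_0,1]$, and $h = 5/8$ on the middle interval between them. Each end has mass $3/10$, and $5/8$ is the mean of $h_0$ over the middle interval. Thus $h$ is the average of the rearrangements of $h_0$ obtained by shifting the middle interval cyclically, and so $h \in \cH$.

We compute $R_h(s)$ according to the locations of $z$ and $z+s$. Put $t = \sqrt{1-s/z_0}$ for $s \leq z_0$, and $w = \sqrt{(1-z_0-s)/z_0}$ for $1-2z_0 \leq s \leq 1-z_0$. Elementary integration shows that the non-zero contributions are the following.
\begin{itemize}
\item Both points in the middle: $\frac14-\frac{25}{64}s$ for $s \leq 1-2z_0$.
\item Exactly one point in the middle: $\frac38(1-t)$ for $s \leq z_0$, then $\frac38$ up to $s = 1-2z_0$, and then $\frac38 w$ up to $s = 1-z_0$.
\item Both points in the same end: $\frac12\artanh t$ for $s \leq z_0$.
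\item Points in opposite ends: $\frac\pi8-\frac12\arctan w$ for $1-2z_0 \leq s \leq 1-z_0$, and $\frac\pi8$ for $1-z_0 \leq s < 1$.
\end{itemize}
Consequently,
\[
R_h(s) = \begin{cases}
\frac58-\frac{25}{64}s+\frac12\artanh t-\frac38 t & \text{if } 0<s \leq \frac{9}{50},\\[2pt]
\frac58-\frac{25}{64}s & \text{if } \frac{9}{50} \leq s \leq \frac{16}{25},\\[2pt]
\frac\pi8+\frac38 w-\frac12\arctan w & \text{if } \frac{16}{25} \leq s \leq \frac{41}{50},\\[2pt]
\frac\pi8 & \text{if } \frac{41}{50} \leq s<1.
\end{cases}
\]
Since $\artanh t \geq t$ and $\arctan w \geq \pi w/4$, we have $R_h(s) \geq \frac12$ precisely when $s \leq \frac{8}{25}$. Using $\int_0^1 R_h = \frac12$ and $\int_0^1 2t \artanh t\,dt = 1$, we conclude that
\begin{align*}
\Phi(h) &= \frac12-\int_0^{8/25}\left(\frac18-\frac{25}{64}s\right)ds - z_0\int_0^1 \left(\frac12\artanh t-\frac38 t\right) 2t\,dt \\
&= \frac12-\frac{1}{50}-\frac{9}{200} = \frac{87}{200}. \qedhere
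\end{align*}
\end{proof}

\subsection{} For the upper bound we combine the positive definiteness of $R_h$ with an estimate for its tail. The case $\tau = 1/2$ of the next lemma is the continuous form of \cite[Proposition 5.1]{Konieczny}, where it is proved by a variational argument. We obtain it instead from the Brunn--Minkowski inequality $\abs{\Omega+\Omega'}^{1/2} \geq \abs{\Omega}^{1/2}+\abs{\Omega'}^{1/2}$, valid for non-empty compact sets $\Omega,\Omega' \subset \RR^2$.

\begin{lemma}\label{lem:tail}
If $h \in \cH$ and $0 \leq \tau \leq 1/2$, then $\int_{1-\tau}^1 R_h(s)\,ds \leq \pi\tau/8$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:H} to complements shows that $h$ has positive integral over every non-degenerate subinterval of $[0,1]$. So the equations $\int_0^{F(x)} h = x$ and $\int_{1-G(y)}^1 h = y$ define continuous functions $F,G \colon [0,1] \to [0,1]$. The integral in question is the area of
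\[ \Omega = \{ (x,y) \in [0,1]^2 : F(x)+G(y) \leq \tau \}. \]
Let $(x,y),(x',y') \in \Omega$. As $\tau \leq 1/2$, the intervals $[0,F(x)]$ and $[1-G(y'),1]$ do not overlap, so \eqref{eq:H} gives $(x+y')^2 \leq F(x)+G(y')$. Likewise $(y+x')^2 \leq G(y)+F(x')$. Adding these, we get
\[ (x+y')^2+(y+x')^2 \leq 2\tau. \]
Thus, if $\Omega'$ is the reflection of $\Omega$ in the diagonal, then $\Omega+\Omega'$ lies in a quarter of a disc of radius $\sqrt{2\tau}$. Hence $4\abs{\Omega} \leq \abs{\Omega+\Omega'} \leq \pi\tau/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:B}]
Let $h \in \cH$. All integrals below are over $[0,1]$. Write $\cos^2(3\pi s/4) = k_1(s)+k_2(s)$, where $k_1$ is supported on $[0,2/3]$ and $k_2$ on $[2/3,1]$. Then $\int k_1 = \frac13$ and $\int k_2 = \frac16-\frac{1}{3\pi}$. We have
\[ \int (k_1+k_2)R_h = \frac14+\frac14 \abs{ \int h(z)e^{3\pi i z/2}\,dz }^2 \geq \frac14. \]
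The function $k_2$ is non-decreasing, so its superlevel sets are intervals ending at $1$, of length at most $1/3$. Applying Lemma \ref{lem:tail} to each of them gives $\int k_2R_h \leq \frac\pi8 \int k_2 = \frac{\pi}{48}-\frac1{24}$. Finally, $0 \leq k_1 \leq 1$, so $\min(\frac12,R_h) \leq \frac12k_1+(1-k_1)R_h$. Therefore
\begin{align*}
\Phi(h) &\leq \frac12\int k_1+\int R_h-\int (k_1+k_2)R_h+\int k_2R_h \\
&\leq \frac16+\frac12-\frac14+\frac{\pi}{48}-\frac1{24} = \frac38+\frac{\pi}{48}. \qedhere
\end{align*}
\end{proof}

\section{Closing remarks}

\subsection{} Theorem \ref{thm:A} determines all the limiting values of $\abs{S(a)}/n^2$. Exchanging two adjacent entries moves a single partial sum, and so changes $\abs{S(a)}$ by at most $n$. Such exchanges lead from the identity, which has $o(n^2)$ consecutive sums, to an extremal permutation. Hence there are permutations with $(\theta+o(1))n^2$ consecutive sums if and only if $0 \leq \theta \leq c$.

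\subsection{} What remains of Question \ref{q:main} is a problem in analysis. We do not expect either bound in Theorem \ref{thm:B} to be exact.

\begin{question}
Can $c$ be expressed in closed form? Is $\Phi$ maximised by a density satisfying $h(z) = h(1-z)$?
\end{question}

Our permutations come close to the optimum only for extremely large $n$, because the group $U$ in Proposition \ref{prop:group} is huge.

\begin{question}
Is there $\delta>0$ such that $\Smax(n) = cn^2+O(n^{2-\delta})$?
\end{question}

\end{document}
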